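\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\roman*)}}

\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\mathfrak{b}_\alpha}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}

\title{Exact multiplicity of positive solutions for $(p,q)$-Laplace equations with two parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count positive solutions of the Dirichlet problem for $-\Delta_p u-\Delta_q u=\alpha u^{p-1}+\beta u^{q-1}$, where $1<q<p$. Let $\lambda_1(p)$ and $\varphi_p$ be the first eigenvalue and eigenfunction of the $p$-Laplacian. In a ball of any dimension, we prove that uniqueness holds for all $\alpha\le\lambda_1(p)$ and all $\beta$ if and only if $p\le 2q$. The same condition is necessary and sufficient for the existence threshold at $\alpha=\lambda_1(p)$ to equal $\|\nabla\varphi_p\|_q^q/\|\varphi_p\|_q^q$. On an interval, we find the number of positive solutions for all $p$, $q$, $\alpha$, $\beta$. It never exceeds three. Three solutions occur only if $p>2q$, and then exactly in a cusp-shaped region of the $(\alpha,\beta)$-plane, over which the bifurcation curve has exactly two turning points.
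\end{abstract}

\section{Introduction and main results}

This paper is concerned with positive solutions of the problem
\begin{equation}\label{eq:D}\tag{$D_{\alpha,\beta}$}
\left\{
\begin{aligned}
-\Delta_p u-\Delta_q u&=\alpha|u|^{p-2}u+\beta|u|^{q-2}u&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}
\right.
\end{equation}
where $1<q<p$, $\alpha,\beta\in\mathbb R$, and $\Omega\subset\mathbb R^N$, $N\ge1$, is a bounded domain of class $C^2$. Bobkov and Tanaka \cite{BT15,BT18,BTP,BT} developed the existence theory for \eqref{eq:D}. In \cite{BT} they found that for $p>2q$ there can be three positive solutions, although $\alpha$ lies below the first eigenvalue of the $p$-Laplacian. Their multiplicity results are lower bounds, and the bifurcation diagrams in \cite[Figures 1 and 2]{BT} are conjectural.

Here we prove upper bounds. They show that in balls $p=2q$ is the exact border between uniqueness and multiplicity, and that on an interval the diagrams proposed in \cite{BT} are the true ones.

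\subsection{Several notations}

Solutions are understood in the weak sense in $W_0^{1,p}(\Omega)$. Every positive solution lies in $C^1(\overline\Omega)$ and has a negative outward normal derivative, see \cite[Remark 1.1]{BT}. We write $\lambda_1(r)$, or $\lambda_1(r;\Omega)$, for the first Dirichlet eigenvalue of $-\Delta_r$, and $\varphi_r>0$ for the first eigenfunction. Set
\[
\alpha_*=\frac{\|\nabla\varphi_q\|_p^p}{\|\varphi_q\|_p^p},\qquad
\beta_*=\frac{\|\nabla\varphi_p\|_q^q}{\|\varphi_p\|_q^q}.
\]
Then $\alpha_*>\lambda_1(p)$ and $\beta_*>\lambda_1(q)$ by \cite[Lemma 2.1]{BT18}. For $\alpha\ge\lambda_1(p)$, let $\beta_{ps}(\alpha)$ be the supremum of those $\beta$ for which \eqref{eq:D} has a positive solution. We abbreviate
\[
\eps=p-q,\qquad p'=\frac p{p-1},\qquad q'=\frac q{q-1}.
\]

\subsection{Overview of known results}

We will use the following facts, which are collected in \cite[Section 1.2]{BT}.

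\begin{proposition}[\cite{BT15,BT18}]\label{prop:known}
The problem \eqref{eq:D} has
\begin{enumerate}
\item no positive solution if $\alpha\le\lambda_1(p)$ and $\beta\le\lambda_1(q)$;
\item at least one if $\alpha<\lambda_1(p)$ and $\beta>\lambda_1(q)$, or $\alpha=\lambda_1(p)$ and $\lambda_1(q)<\beta<\beta_*$, or $\alpha>\lambda_1(p)$ and $\beta<\lambda_1(q)$;
\item at most one if $\alpha\le0$.
\end{enumerate}
\end{proposition}

Uniqueness for $0<\alpha<\lambda_1(p)$ was posed as an open question in \cite[Remark 1]{BT18}. It fails when $p>2q$.

\begin{theorem}[{\cite[Theorems 1.11 and 1.13]{BT}}]\label{thm:BT}
Let $p>2q$, and let $\partial\Omega$ be connected if $N\ge2$. Then $\beta_{ps}(\lambda_1(p))>\beta_*$. If $\beta_*<\beta\le\beta_{ps}(\lambda_1(p))$, then \eqref{eq:D} has at least three positive solutions for all $\alpha<\lambda_1(p)$ close enough to $\lambda_1(p)$.
\end{theorem}

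In the other direction, a generalized Picone inequality gives $\beta_{ps}(\lambda_1(p))=\beta_*$ when $\Omega$ is a ball and $p\le q+1$, and in any domain for a smaller set of exponents \cite[Theorem 3.2]{BTP}. That inequality is false for $p>q+1$, even for parallel gradients \cite[Theorem 1.8]{BTP}. It is asked in \cite{BT} whether $\beta_{ps}(\lambda_1(p))=\beta_*$ for all $p\le2q$, whether there is a solution at this threshold, and how far the region of three solutions extends.

For $N=1$ and $\alpha=\beta$, Kajikiya, Tanaka and Tanaka \cite{KTT} used the time map to exhibit five types of bifurcation diagrams, and proved uniqueness in certain ranges of the parameter.

\subsection{Statements of main results}

Our first theorem holds in every dimension.

\begin{theorem}\label{thm:ball}
Let $\Omega$ be a ball, $p\le2q$, and $\alpha\le\lambda_1(p)$. Then \eqref{eq:D} has at most one positive solution. For $\alpha<\lambda_1(p)$ it exists if and only if $\beta>\lambda_1(q)$. For $\alpha=\lambda_1(p)$ it exists if and only if $\lambda_1(q)<\beta<\beta_*$.
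\end{theorem}

Together with Theorem \ref{thm:BT}, this gives a sharp alternative.

\begin{corollary}
In a ball of any dimension, the following are equivalent:
\begin{enumerate}
\item $p\le2q$;
\item \eqref{eq:D} has at most one positive solution for all $\alpha<\lambda_1(p)$ and $\beta\in\mathbb R$;
\item $\beta_{ps}(\lambda_1(p))=\beta_*$.
\end{enumerate}
\end{corollary}

The second theorem describes all positive solutions on an interval. By Proposition \ref{prop:known}, only $\alpha>0$ has to be considered. Below, ``increases'' and ``decreases'' are meant strictly.

\begin{theorem}\label{thm:1D}
Let $\Omega$ be an interval and $\alpha>0$. For $\beta\le0$ there is at most one positive solution of \eqref{eq:D}. For $\beta>0$, the positive solutions $u$ correspond one-to-one, via $d=\|u\|_\infty$, to the roots of $\bb(d)=\beta$. Here $\bb:(0,d_\alpha)\to(0,\infty)$, $d_\alpha\le\infty$, is a $C^1$-function with
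\begin{equation}\label{eq:ends}
\lim_{d\to0}\bb(d)=\lambda_1(q),\qquad
\lim_{d\to d_\alpha}\bb(d)=
\begin{cases}
+\infty&\text{if }\alpha<\lambda_1(p),\\
\beta_*&\text{if }\alpha=\lambda_1(p),\\
0&\text{if }\alpha>\lambda_1(p),
\end{cases}
\end{equation}
and it has the following shape.
\begin{enumerate}
\item If $\alpha\ge\alpha_*$, then $\bb$ decreases.
\item If $\lambda_1(p)<\alpha<\alpha_*$, or if $\alpha=\lambda_1(p)$ and $p>2q$, then $\bb$ increases to $\beta_{ps}(\alpha)$ and then decreases.
\item If $\alpha\le\lambda_1(p)$ and $p\le2q$, then $\bb$ increases.
\item If $p>2q$, then there is $\alpha_c\in(0,\lambda_1(p))$ such that $\bb$ increases for $\alpha\le\alpha_c$, whereas for $\alpha_c<\alpha<\lambda_1(p)$ it increases to a value $\beta^+(\alpha)$, decreases to a value $\beta^-(\alpha)$, and then increases again. The functions $\beta^\pm$ are of class $C^1$ and decrease. They have a common limit as $\alpha\searrow\alpha_c$, and $\beta^-\to\beta_*$, $\beta^+\to\beta_{ps}(\lambda_1(p))$ as $\alpha\nearrow\lambda_1(p)$.
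\end{enumerate}
\end{theorem}

Thus, on an interval there are never more than three positive solutions. There are exactly three if and only if
\[
p>2q,\qquad \alpha_c<\alpha<\lambda_1(p),\qquad \beta^-(\alpha)<\beta<\beta^+(\alpha).
\]
For $\lambda_1(p)<\alpha<\alpha_*$ there are exactly two when $\lambda_1(q)<\beta<\beta_{ps}(\alpha)$, and exactly one when $\beta=\beta_{ps}(\alpha)$.

\begin{remark}
We make no claim about general domains. For balls with $N\ge2$, we do not obtain the exact number of solutions when $\alpha>\lambda_1(p)$ or $p>2q$.
\end{remark}

The proof of Theorem \ref{thm:ball} rests on a lower bound for the flux of a solution (Lemma \ref{lem:flux}). It shows that, wherever the relevant Picone-type inequality for the $p$-Laplacian fails, the $q$-Laplacian is large enough to cover the defect. For Theorem \ref{thm:1D}, we write the derivative of the time map as a convolution. Its kernel is log-concave exactly when $p\le2q$; a similar threshold occurs for stable laws in \cite{Simon}. For $p>2q$ we bound the number of zeros by the number of sign changes of a Stieltjes density. This is a real-variable form of Petrov's method for Abelian integrals \cite{Petrov}.

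\medskip
Section \ref{sec:auxI} contains estimates for the first eigenfunction in a ball, and Theorem \ref{thm:ball} is proved in Section \ref{sec:ball}. The time map is studied in Section \ref{sec:auxII}, and Theorem \ref{thm:1D} is proved in Section \ref{sec:1D}. Appendix \ref{app} provides an integral representation used there. Auxiliary notation from Sections \ref{sec:auxI} and \ref{sec:ball} is not retained afterwards.

\section{Auxiliary results I. The first eigenfunction in a ball}\label{sec:auxI}

Fix $\alpha>0$. Let $B$ be the ball centred at the origin with $\lambda_1(p;B)=\alpha$, let $R_\alpha$ be its radius, and let $\varphi=\varphi(r)$ be the first eigenfunction. The function $b=-\varphi'/\varphi>0$ satisfies
\begin{equation}\label{eq:ric}
(b^{p-1})'=\alpha+(p-1)b^p-\frac{N-1}r\,b^{p-1}\quad\text{in }(0,R_\alpha).
\end{equation}
Moreover, $b^{p-1}\sim\alpha r/N$ as $r\to0$, and $b\sim(R_\alpha-r)^{-1}$ as $r\to R_\alpha$. Put
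\[
\delta=\frac{b'}{b^2},\qquad \kappa=\frac{N-1}{rb}.
\]
If $N=1$, then $\delta>1$. If $N\ge2$, we also put $\gamma=rb'/b$ and $\zeta=\alpha rb^{1-p}/(N-1)$. Then
\begin{equation}\label{eq:alg}
(p-1)(1-\delta)=\kappa(1-\zeta),\qquad (N-1)\delta=\gamma\kappa .
\end{equation}
In this section a dot stands for $r\frac d{dr}$.

\begin{lemma}\label{lem:b}
Let $N\ge2$. Then $b$ and $\gamma$ increase, $\zeta$ decreases, and $\kappa$ decreases from $+\infty$ to $0$. Moreover,
\begin{equation}\label{eq:dk}
(p-1)\delta\ge p-1-\kappa+(\kappa/p)^p\quad\text{wherever }\kappa\le p.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:ric}, $(p-1)\gamma=(N-1)(\zeta-1)+(p-1)rb$, so $\gamma\to1/(p-1)$ as $r\to0$. Since $\dot\zeta=\zeta(1-(p-1)\gamma)$, we get
\begin{equation}\label{eq:gdot}
(p-1)\dot\gamma=(N-1)\zeta(1-(p-1)\gamma)+(p-1)rb(1+\gamma).
\end{equation}
At a zero of $\dot\gamma$,
\[
(p-1)\ddot\gamma=(N-1)\zeta(1-(p-1)\gamma)^2+(p-1)rb(1+\gamma)^2>0 .
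\]
Hence, if $\dot\gamma(r_1)\le0$, then $\dot\gamma<0$ in $(0,r_1)$. In that case $0<\gamma<1/(p-1)$ for small $r$, and \eqref{eq:gdot} gives $\dot\gamma>0$ there, a contradiction. Thus $\dot\gamma>0$ and $\gamma>1/(p-1)$, which yields all the monotonicity assertions.

The quotient $\kappa\zeta/\kappa^p=\alpha r^p/(N-1)^p$ increases. At the point where $\kappa=p$, \eqref{eq:alg} gives $\kappa\zeta=1+(p-1)\delta>1$. Hence $\kappa\zeta\ge(\kappa/p)^p$ from this point on, and \eqref{eq:dk} follows.
\end{proof}

The next proposition lets us treat all dimensions at once. Set
\[
\eta=\frac{\eps}{(\sqrt p+\sqrt{q'})^2}<\frac\eps p .
\]

\begin{proposition}\label{prop:alt}
Let $2<p\le2q$ and $\beta\ge\lambda_1(q;B)$. Then either $\delta>\eta$ in $(0,R_\alpha)$, or $N\ge2$ and $\kappa\le q\beta^{1/q}/b$ at every point where $b^q\ge\beta$.
\end{proposition}

\begin{proof}
Assume that $\delta\le\eta$ somewhere. Then $N\ge2$. Write $n=(N-1)(p-1)$.

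\emph{Step 1. The minimum of $\delta$.} We have $\delta\to\infty$ as $r\to0$ and $\delta\to1$ as $r\to R_\alpha$. So $\delta$ attains its minimum $\delta_0\le\eta$ at some $r_0$; the index $0$ will denote values at $r_0$. From $\dot\delta/\delta=\dot\gamma/\gamma-1-\gamma$ and \eqref{eq:gdot},
\[
(p-1)\gamma\,\dot\delta/\delta=(N-1)\bigl[1-\gamma(p\zeta-1)\bigr].
\]
Thus $\gamma_0(p\zeta_0-1)=1$, and the dot derivative of $\gamma(p\zeta-1)$ at $r_0$ is nonpositive. As $\dot\gamma=\gamma(1+\gamma)$ at $r_0$, this derivative equals $(1+\gamma_0)(2-(p-1)\gamma_0)$. Hence $\gamma_0\ge2/(p-1)$, and
\begin{equation}\label{eq:z0}
\frac{p-1}{2p}\le1-\zeta_0<\frac{p-1}p .
\end{equation}
By \eqref{eq:alg}, $\kappa_0>p(1-\delta_0)>q$, and
\[
\frac{1-\delta_0}{\delta_0}=\frac{N-1}{p-1}(1-\zeta_0)(p\zeta_0-1)\le\frac n{4p}.
\]
Since $\delta_0\le\eta$ and $q+q'=qq'$, we conclude that
\begin{equation}\label{eq:n}
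n\delta_0\ge4p(1-\eta),\qquad n\ge\frac{4p}\eps\bigl(qq'+2\sqrt{pq'}\bigr).
\end{equation}

\emph{Step 2.} Let $r_1>r_0$ be the point where $\kappa=q$, and let the index $1$ denote values at $r_1$. We claim that
\begin{equation}\label{eq:claim}
n\delta_1(1-\delta_1)\ge qq'.
\end{equation}
By \eqref{eq:alg}, \eqref{eq:z0} and $\zeta_1<\zeta_0$, we have $1-\delta_1\ge q/(2p)\ge1/4$. If $\delta_1\ge\eps/p$, then \eqref{eq:claim} follows from the second bound in \eqref{eq:n}. Otherwise $1-\delta_1>q/p$, and it suffices to show that $n\delta_1\ge pq'$.

If $q\ge2$, then $4(1-\eta)>2\ge q'$. If $3/2\le q<2$, then $\eta\le1/4$ and $4(1-\eta)\ge3\ge q'$. In both cases the first bound in \eqref{eq:n} suffices, as $\delta_1\ge\delta_0$.

If $q<3/2$, then $1/2<\eps<2$. Since $p>2$, we have $(q/p)^p=(1-\eps/p)^p\ge(1-\eps/2)^2$, so \eqref{eq:dk} gives $(p-1)\delta_1\ge\eps^2/4$. By \eqref{eq:n},
\[
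n\delta_1\ge pq'\,\frac{\eps q+2\eps\sqrt{p/q'}}{p-1}\ge pq'\,\frac{\eps+\sqrt{q-1}}{p-1}\ge pq'.
\]
This proves \eqref{eq:claim}.

\emph{Step 3.} Consider
\[
\Lambda=(b^{q-1})'+\frac{N-1}r\,b^{q-1}-(q-1)b^q
=b^q\bigl(\kappa-(q-1)(1-\delta)\bigr)
=\frac{N-1}{p-1}\,\frac{b^{q-1}}r\,\bigl(\eps+(q-1)\zeta\bigr).
\]
Differentiating the last expression shows that $\dot\Lambda$ has the sign of $(q-1)\gamma(1-\zeta)-1$. By \eqref{eq:alg}, the claim \eqref{eq:claim} says that this quantity is nonnegative at $r_1$. It remains so for $r>r_1$ by Lemma \ref{lem:b}. Hence $\Lambda\ge\Lambda(r_1)\ge b_1^q$ in $[r_1,R_\alpha)$.

Let $g=\max\{b,b_1\}$. In $(0,r_1)$ we have $(N-1)/r\ge qb_1$, and therefore
\[
\operatorname{div}\Bigl(g^{q-1}\frac x{|x|}\Bigr)-(q-1)g^q\ge b_1^q\quad\text{a.e.\ in }B.
\]
Multiply by $|\xi|^q$ with $\xi\in C_c^\infty(B)$, integrate by parts, and apply Young's inequality. This gives $b_1^q\|\xi\|_q^q\le\|\nabla\xi\|_q^q$, so $b_1^q\le\lambda_1(q;B)\le\beta$. If now $b(r)^q\ge\beta$, then $r\ge r_1$, and $\kappa b=(N-1)/r\le qb_1\le q\beta^{1/q}$.
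\end{proof}

\section{Uniqueness in balls. The proof of Theorem \ref{thm:ball}}\label{sec:ball}

Let $\Omega$ be the ball of radius $R$ centred at the origin, and let $p\le2q$. By Proposition \ref{prop:known}, we may assume that $0<\alpha\le\lambda_1(p)$ and $\beta>\lambda_1(q)$. Then $R\le R_\alpha$ and $\beta>\lambda_1(q;B)$. Put
\[
f(u)=\alpha u^{p-1}+\beta u^{q-1},\qquad \cA(v)=v^{p-1}+v^{q-1}.
\]
Since $f>0$ in $(0,\infty)$, every positive solution $u$ is radial. For $N\ge2$ this is \cite[Theorem 3.10]{BrT}, used in the same way in \cite[Theorem 3.2]{BTP}; for $N=1$ it follows from conservation of energy. Thus $v=-u'$ satisfies
\begin{equation}\label{eq:rad}
(r^{N-1}\cA(v))'=r^{N-1}f(u),\qquad v(0)=0,\qquad v>0\ \text{ in }(0,R].
\end{equation}
Define
\[
w=\frac vu,\qquad s=\frac wb,\qquad M=(ub)^\eps,\qquad
Y=\frac{\cA(v)-(ub)^{p-1}}{u^{q-1}}=b^{q-1}\bigl[s^{q-1}-M(1-s^{p-1})\bigr].
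\]
From \eqref{eq:rad} and \eqref{eq:ric} we obtain
\begin{equation}\label{eq:Y}
Y'=\beta+\Bigl((q-1)w-\frac{N-1}r\Bigr)Y-(p-1)Mb^q(1-s).
\end{equation}
As $r\to0$, we have $Y\sim\beta r/N$, $s\to0$ and $M\to0$.

For $p>2$ and $\sigma\in(0,1)$, let
\[
\theta(\sigma)=(p-1)\sigma^{q-1}\frac{1-\sigma}{1-\sigma^{p-1}},\qquad
\tau=\frac\sigma{1-\sigma},\qquad \varrho=\frac{(p-1)\sigma^{p-1}}{1-\sigma^{p-1}}.
\]
For $t>0$, the function $c\mapsto c/(e^{ct}-1)$ decreases, while $c/(e^{ct}-1)+c/2=\frac c2\coth\frac{ct}2$ increases. Taking $\sigma=e^{-t}$, we get
\begin{equation}\label{eq:tau}
\varrho\le\tau\le\varrho+\frac{p-2}2\le\varrho+q-1 .
\end{equation}
So $\sigma\theta'/\theta=q-1+\varrho-\tau\ge0$, and hence $\theta\le\theta(1-)=1$.

\begin{lemma}\label{lem:flux}
If $2<p\le2q$, then $Y\ge0$ in $(0,R)$.
\end{lemma}

\begin{proof}
Let $\sigma=\sigma(r)\in(0,1)$ be the root of $\sigma^{q-1}=M(1-\sigma^{p-1})$, and let $\Theta=b^q\theta(\sigma)$. Then $Y$ has the sign of $s-\sigma$. By \eqref{eq:Y}, $Y'=\beta-\Theta$ at the zeros of $Y$.

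We know that $Y>0$ near $0$. The same holds near $R$, because $\limsup_{r\to R}b/w\le1$ and $Y=w^{q-1}[1-v^\eps((b/w)^{p-1}-1)]$. So, if the lemma is false, there is $[r_1,r_2]\subset(0,R)$ on which $Y\le0$ and such that $\Theta(r_1)\ge\beta\ge\Theta(r_2)$. This is impossible once we show that
\[
\Theta'>0\quad\text{at every point where $Y\le0$ and $\Theta=\beta$.}
\]

Take such a point. There $s\le\sigma$ and $b^q=\beta/\theta\ge\beta$. Since $d\log M/d\log\sigma=q-1+\varrho$, \eqref{eq:tau} gives
\[
E:=\frac{d\log\theta}{d\log M}=1-\frac\tau{q-1+\varrho}\in\Bigl[0,\frac{q-1}{q-1+\tau}\Bigr].
\]
As $M'/M=\eps b(\delta-s)$, we have $\Theta'/\Theta\ge b\,[(q+\eps E)\delta-\eps E\sigma]$. It is therefore enough to prove
\begin{equation}\label{eq:need}
\delta>\frac{\eps E\sigma}{q+\eps E}.
\end{equation}
The right-hand side is at most $\eps/[(p+q'\tau)(1+1/\tau)]\le\eta$. Thus \eqref{eq:need} holds in the first alternative of Proposition \ref{prop:alt}.

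In the second alternative, $\kappa\le q\theta^{1/q}<p$. By Young's inequality,
\[
\kappa\le\theta\sigma^{1-q}+(q-1)\sigma,\qquad (\kappa/p)^p\ge\sigma^{p-1}\kappa-(p-1)\sigma^p .
\]
Inserting these bounds in \eqref{eq:dk}, we find
\[
(p-1)\delta\ge(p-1)(1-\sigma^p)-(1-\sigma^{p-1})\kappa\ge\eps\sigma(1-\sigma^{p-1}),
\]
that is, $\delta\ge\eps\sigma/(p-1+\varrho)$. Since $E(p-1+\varrho)=\eps E+q-1+\varrho-\tau<q+\eps E$, we obtain \eqref{eq:need} again.
\end{proof}

\subsection{Uniqueness}

For $d>0$, let $u(\cdot\,;d)$ solve the equation in \eqref{eq:rad} with $u(0)=d$ and $u'(0)=0$, and let $\mathcal R(d)\in(0,\infty]$ be its first zero. Near the origin,
\[
u(r)=d-\int_0^r\cA^{-1}\Bigl(\int_0^\rho(t/\rho)^{N-1}f(u(t))\,dt\Bigr)d\rho .
\]
We have $f(d)>0$ and $\xi(\cA^{-1})'(\xi)\le\cA^{-1}(\xi)/(q-1)$. Hence the right-hand side is a $C^1$-contraction near the constant $d$ in $C[0,r_0]$ if $r_0$ is small. Beyond $r_0$ we may use $u$ as the independent variable. The resulting system for $(r,\cA(v))$ is smooth in the unknowns and continuous in $u$ up to $u=0$.

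It follows that $u(\cdot\,;d)$ is unique, and that $\mathcal R$ is continuous with values in $(0,\infty]$. Where it is finite, $\mathcal R$ is of class $C^1$ and $\mathcal R'=\psi(\mathcal R)/v(\mathcal R)$. Here $\psi=\partial_du$ satisfies
\begin{equation}\label{eq:lin}
r^{N-1}\cA'(v)\psi'=-\int_0^rt^{N-1}f'(u)\psi\,dt,\qquad\psi(0)=1 .
\end{equation}
We will show that $\psi(R)>0$ whenever $\mathcal R(d)=R$. Then $\mathcal R$ can cross the level $R$ only upwards, hence at most once, and uniqueness follows.

Let $\mathcal R(d)=R$ and define
\begin{gather*}
\chi=\psi/u,\qquad h=-\Delta_pu-\alpha u^{p-1},\qquad Z=u^p(w^{p-1}-b^{p-1}),\\
D=w^p+(p-1)b^p-pwb^{p-1}.
\end{gather*}
From \eqref{eq:rad}, \eqref{eq:lin} and \eqref{eq:ric} we get
\[
(r^{N-1}\cA'(v)u^2\chi')'=\eps r^{N-1}uh\chi,\qquad (r^{N-1}Z)'=r^{N-1}(uh-u^pD).
\]
Therefore, $\mathcal W=r^{N-1}(\cA'(v)u^2\chi\chi'-\eps Z\chi^2)$ satisfies $\mathcal W(0+)=0$ and
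\begin{equation}\label{eq:W}
\mathcal W'=r^{N-1}\bigl[\cA'(v)u^2\chi'^2-2\eps Z\chi\chi'+\eps u^pD\chi^2\bigr].
\end{equation}
Put $z=(b/w)^{p-1}$. By Taylor's formula,
\[
\frac D{w^p}=1+(p-1)z^{p'}-pz=\frac{p'}2(z-1)^2\mathcal M(z),\qquad
\mathcal M(z)=2\int_0^1(1-t)(1+t(z-1))^{p'-2}dt .
\]
So the quadratic form in \eqref{eq:W} is nonnegative, and positive definite where $z\ne1$, provided that
\begin{equation}\label{eq:star}
\eps<\frac{p'}2\,\mathcal M(z)\bigl[p-1+(q-1)v^{-\eps}\bigr].
\end{equation}
We check \eqref{eq:star} in three cases.

If $(p-2)(z-1)\le0$, then $\mathcal M(z)\ge1$, and $p'(p-1)/2=p/2\ge\eps$.

If $p<2$ and $z<1$, then $\frac{p'}2\mathcal M(z)\ge\frac{p'}2\mathcal M(0)=1$, and $p-1>\eps$.

If $p>2$ and $z>1$, then the inequalities of Jensen and Bernoulli give
\[
\mathcal M(z)\ge\Bigl(1+\frac{z-1}3\Bigr)^{-\frac{p-2}{p-1}}\ge\frac{p-1}{p-1+\frac{p-2}3(z-1)}.
\]
Lemma \ref{lem:flux} says that $v^{-\eps}\ge z-1$. Since $q-1>(p-2)/3$, the right-hand side of \eqref{eq:star} exceeds $p/2\ge\eps$.

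Thus $\mathcal W$ is nondecreasing. It increases strictly near $0$, where $z\neq1$ and $\chi\ne0$. Hence $\mathcal W>0$, and $\psi$ has no zero in $(0,R)$.

Suppose that $\psi(R)=0$. As $f'(u)$ is integrable, $\psi$ is of class $C^1$ up to $R$. Then $\chi$ is bounded, while $u^2\chi'=u\psi'-u'\psi\to0$ and $Z\to0$ as $r\to R$. This gives $\mathcal W(R-)=0$, a contradiction. So $\psi(R)>0$.

\subsection{The threshold}

It remains to show that $\beta<\beta_*$ if $\alpha=\lambda_1(p)$ and a positive solution exists. Now $R_\alpha=R$. From \eqref{eq:Y},
\begin{equation}\label{eq:thr}
(r^{N-1}\varphi^qY)'=r^{N-1}\varphi^q\bigl[\beta-b^q+b^q\bigl(F_1(s)+MF_2(s)\bigr)\bigr],
\end{equation}
where
\[
F_1(s)=1+(q-1)s^q-qs^{q-1}\ge0,\qquad F_2(s)=(q-1)s^p-qs^{p-1}+\eps s+1-\eps .
\]
The function $F_2$ is the one behind the Picone inequality of \cite{BTP}. It satisfies $F_2(1)=F_2'(1)=0$ and $F_2''=(p-1)s^{p-3}[p(q-1)s-q(p-2)]$. As $p\le2q$, it can be negative only if $p>2$ and $s<1$.

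At such a point, Lemma \ref{lem:flux} gives $M\le s^{q-1}/(1-s^{p-1})$, and so
\[
F_1+MF_2\ge F_1+\frac{s^{q-1}}{1-s^{p-1}}F_2=1-\theta(s)\ge0 .
\]
Hence $F_1+MF_2\ge0$ everywhere, and this quantity tends to $1$ as $r\to0$. Since $Y=O((R-r)^{1-q})$ near $R$, integration of \eqref{eq:thr} over $(0,R)$ yields $\beta\|\varphi\|_q^q<\|\nabla\varphi\|_q^q$. The proof of Theorem \ref{thm:ball} is complete.\qed

\section{Auxiliary results II. The time map}\label{sec:auxII}

Let $\Omega=(-R,R)$, $\alpha>0$ and $k=p/q$. Put
\[
K(v)=\frac{p-1}pv^p+\frac{q-1}qv^q,\qquad \mathcal F(u)=\frac\alpha pu^p+\frac\beta qu^q .
\]
Along a positive solution, $K(|u'|)+\mathcal F(u)$ is a constant $E$, and $E>0$ since $u'(R)\ne0$. So the solution is even and is determined by its maximum $d$, where $\mathcal F(d)=E$. It exists if and only if
\[
T(d;\alpha,\beta):=\int_0^d\frac{du}{K^{-1}(\mathcal F(d)-\mathcal F(u))}=R .
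\]
For $\beta>0$, the time map $T$ is of class $C^1$, $T_\alpha<0$, $T_\beta<0$, and $T\to0$ as $\beta\to\infty$. The substitution $u=d\xi$ shows that, for $\beta\ge0$,
\begin{equation}\label{eq:Tlim}
T(0+)=R\Bigl(\frac{\lambda_1(q)}\beta\Bigr)^{1/q},\qquad T(+\infty)=R\Bigl(\frac{\lambda_1(p)}\alpha\Bigr)^{1/p}.
\end{equation}

We use $w=|u'|/u$ as the variable of integration. The energy relation becomes
\[
u^p\cP(w)+u^q\cQ(w)=E,\qquad \cP(w)=\frac{(p-1)w^p+\alpha}p,\qquad\cQ(w)=\frac{(q-1)w^q+\beta}q .
\]
It defines a function $u(w)$ that decreases from $d$ to $0$. Integration by parts gives
\begin{equation}\label{eq:Tw}
T=\int_0^\infty\frac1w\,d\Bigl(\log\frac d{u(w)}\Bigr)=\int_0^\infty\log\frac d{u(w)}\,\frac{dw}{w^2}.
\end{equation}

\begin{lemma}\label{lem:neg}
If $\beta\le0$, then $T$ is a decreasing function of $d$.
\end{lemma}

\begin{proof}
We have $E\,\partial_E\log u(w)=(q+\eps u^p\cP(w)/E)^{-1}$. For $w>0$, $u^q\cQ(w)>d^q\cQ(0)$, and hence $u^p\cP(w)<d^p\cP(0)$. So the integrand in \eqref{eq:Tw} decreases with $E$.
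\end{proof}

From now on $\beta>0$. Introduce
\[
W=\frac{(q-1)w^q}\beta,\qquad a=\frac{(p-1)\beta^k}{(q-1)^k\alpha},\qquad
x=\log\frac{E^{k-1}\cP(0)}{\cQ(0)^k},\qquad d\mu=W^{-1-1/q}dW,
\]
and
\[
y=y(W)=\log(1+aW^k)-k\log(1+W).
\]
For fixed $\alpha$ and $\beta$, the map $d\mapsto x$ is an increasing diffeomorphism of $(0,\infty)$ onto $\mathbb R$. The function $y$ is bounded, and $y=O(W)$ as $W\to0$.

Define $\ell:\mathbb R\to(0,\infty)$ by
\begin{equation}\label{eq:ell}
e^{k\ell(x)}-e^{(k-1)\ell(x)}=e^x .
\end{equation}
The energy relation is equivalent to $u^q\cQ(w)=Ee^{-\ell(x+y)}$. Thus \eqref{eq:Tw} takes the form
\begin{equation}\label{eq:T}
T=\frac{(q-1)^{1/q}}{q^2\beta^{1/q}}\int_0^\infty\bigl[\log(1+W)+\ell(x+y)-\ell(x)\bigr]d\mu .
\end{equation}
The function $\theta=\ell'$ increases from $0$ to $1/k$ and solves
\begin{equation}\label{eq:g}
\theta'=g(\theta),\qquad g(\theta)=\theta(1-(k-1)\theta)(1-k\theta).
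\end{equation}
By \eqref{eq:T}, $T_d$ has the sign of
\[
F(x,a)=\int_0^\infty\bigl[\theta(x+y)-\theta(x)\bigr]d\mu .
\]
We have $F_a>0$, $F<0$ for $a\le1$, and $F\to+\infty$ as $a\to\infty$. Hence there is a smooth function $A:\mathbb R\to(1,\infty)$ such that $F(x,a)$ has the sign of $a-A(x)$.

\begin{lemma}\label{lem:limits}
The limits $a_\pm=A(\pm\infty)$ exist. The number $a_-$ is the value of $a$ at $(\alpha,\beta)=(\alpha_*,\lambda_1(q))$, and $a_+$ is its value at $(\lambda_1(p),\beta_*)$.
\end{lemma}

\begin{proof}
The derivative $(\log\theta')'=g'(\theta)$ is bounded. It tends to $1$ at $-\infty$ and to $-1/k$ at $+\infty$. By dominated convergence, $F(x,a)/\theta'(x)\to I_\pm(a)$ as $x\to\pm\infty$, where
\[
I_-(a)=\int_0^\infty(e^y-1)\,d\mu,\qquad I_+(a)=k\int_0^\infty(1-e^{-y/k})\,d\mu .
\]
Both functions increase and change sign, so $A$ converges to their zeros.

Let $\beta=\lambda_1(q)$. Then $\varphi_q^q\,\cQ(w)$ is constant, where $w=|\varphi_q'|/\varphi_q$. Writing $\simeq$ for equality up to a positive factor, we obtain
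\[
\|\varphi_q'\|_p^p-\alpha\|\varphi_q\|_p^p
\simeq\int_0^\infty(w^p-\alpha)\frac{\cQ'}{\cQ^{k+1}}\frac{dw}w
\simeq\int_0^\infty\Bigl(\frac{\cP}{\cQ^k}\Bigr)'\frac{dw}w\simeq I_-(a).
\]
The middle step uses $\cP'/w=(w^{p-1})'$ and integration by parts; the last step is another integration by parts. Thus $I_-(a)=0$ exactly when $\alpha=\alpha_*$. Interchanging the roles of $p$ and $q$ gives the assertion on $a_+$.
\end{proof}

Now fix $a>1$ and $k>2$, and let $t(W)=-y(W)$. Since
\[
t'=\frac{k(1-aW^{k-1})}{(1+W)(1+aW^k)},
\]
the function $t$ increases from $0$ to its maximum $t_c$ on $(0,W_c)$, where $W_c=a^{-1/(k-1)}<1$. Then it decreases to $-\log a$. Let $W_-$ be the inverse of $t|_{(0,W_c)}$. Let $\mu_+$ be the image under $t$ of the finite measure $\mu|_{(W_c,\infty)}$, and let $n(t)$ be its density.

\begin{lemma}\label{lem:branches}
For $0<t<t_c$:
\begin{enumerate}
\item $t/W_-(t)$ decreases, and $W_-(t)^{-1/2}=\Psi(t^{-1/2})$ with $\Psi$ increasing and concave;
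\item $t\,n(t)$ increases.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $a>0$, on the interval where $aW^{k-1}<1$ the function
\[
J=-\frac{Wt''}{t'}=\frac{(k-1)aW^{k-1}}{1-aW^{k-1}}+\frac W{1+W}+\frac{kaW^k}{1+aW^k}
\]
is positive and increasing. Also $t-Wt'=\int_0^WJt'$, whence $t-Wt'\le Jt$.

(i) As $J>0$, $t$ is concave on $(0,W_c)$ and $t/W$ decreases. On this interval $W<1$ and $aW^k<1$, so each term of $J/\sqrt W$ increases. Since $t'$ decreases, Chebyshev's integral inequality gives
\[
t-Wt'\le J(W)\int_0^W(\xi/W)^{1/2}\,t'(\xi)\,d\xi\le\frac23Jt .
\]
This means that $(t/W)^{3/2}/t'=\Psi'(t^{-1/2})$ is nondecreasing in $W$. Hence $\Psi$ is concave.

(ii) Put $V=1/W$. Then $t=\tilde t(V)-\log a$, where $\tilde t$ is defined like $t$ with $1/a$ in place of $a$. The range $W>W_c$ corresponds to the increasing branch of $\tilde t$, and $t\,n(t)=V^{1/q}\,t/(V\tilde t')$. As $0<t<\tilde t$,
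\[
V\frac d{dV}\log\frac t{V\tilde t'}=\frac{V\tilde t'}t-1+\tilde J\ge\frac{V\tilde t'}{\tilde t}-1+\tilde J\ge0 .\qedhere
\]
\end{proof}

\section{Turning points. The proof of Theorem \ref{thm:1D}}\label{sec:1D}

The main step is the following bound.

\begin{proposition}\label{prop:two}
Let $k>2$ and $a>1$. Then $F(\cdot\,,a)$ has at most two zeros, counted with multiplicity.
\end{proposition}

\begin{proof}
Let $X$, $\Phi$, $x_0$ be as in Lemma \ref{lem:kernel}, and define
\[
\rho(s)=\int_0^\infty\bigl[\Phi(s+y)-\Phi(s)\bigr]d\mu .
\]
Since $\int_{\mathbb R}|\Phi(s+y)-\Phi(s)|\,ds=\pi|y|/k$, we have $\rho\in L^1(\mathbb R)$. Also, $\rho$ is continuous on $(0,\infty)$, $\rho\ge0$ on $(-\infty,0]$, and $\rho\not\equiv0$. With $z=e^x$, Lemma \ref{lem:kernel}\,(ii) gives
\[
\frac\pi zF(x+x_0,a)=\int_0^\infty\frac{\rho(\log\xi)}{(z+\xi)^2}\,d\xi
=\int_0^\infty e^{-zv}\,v\int_0^\infty e^{-v\xi}\rho(\log\xi)\,d\xi\,dv .
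\]
The number of positive zeros of a Laplace transform, counted with multiplicity, does not exceed the number of sign changes of the original function \cite[Part V, Problem 80]{PS}. Applying this rule twice, we see that it suffices to exclude points $0<s_1<s_2<s_3$ at which $\rho$ has the signs $-,+,-$. This follows from the next two claims.

\emph{Claim 1. The quotient $\rho/\Phi'$ is nondecreasing on $[t_c,\infty)$.} Here $s+y\ge0$, and
\[
\frac{\rho(s)}{\Phi'(s)}=\int_0^\infty\int_0^{y}\frac{\Phi'(s+\sigma)}{\Phi'(s)}\,d\sigma\,d\mu .
\]
By the log-convexity of $\Phi'$, the inner integral is nondecreasing in $s$, whatever the sign of $y$.

\emph{Claim 2. The function $\rho$ is quasiconvex on $(0,t_c)$.} Write $s=X(\psi)$, and let
\[
t_\tau(\psi)=X(\psi)-X(\tau\psi),\qquad 0<\tau<1 .
\]
By Lemma \ref{lem:kernel}\,(i), $t_\tau$ increases with $\psi$. We split the integral defining $\rho$ at $W_c$. For $W<W_c$ we use that $\Phi(s)-\Phi(s-t)$ is the measure of the set of $\phi\in(0,\psi)$ with $X(\psi)-X(\phi)\le t$. The two terms containing $W_c^{-1/q}$ cancel, and we get $\rho=\rho_+-\rho_-$, where
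\[
\rho_+=\int\Phi(s-t)\,d\mu_+(t),\qquad
\rho_-=q\psi\int_0^1W_-(t_\tau)^{-1/q}d\tau=q\psi^{1-2/q}\int_0^1H_\tau^{2/q}\,d\tau,
\]
and $H_\tau(\psi)=\psi\,W_-(t_\tau(\psi))^{-1/2}$.

We first show that $\rho_+$ is nondecreasing and convex in $\psi$. It is locally absolutely continuous. As $X'(\psi)=1/\Phi'(s)$, the substitution $t=t_\tau$ on $0<t<s$ gives
\[
\frac{d\rho_+}{d\psi}=\int_{t<0}\frac{\Phi'(s-t)}{\Phi'(s)}\,d\mu_+(t)
+\int_0^1\frac{\psi X'(\psi)}{t_\tau}\;t_\tau\,n(t_\tau)\,d\tau\ge0 .
\]
The first term is nondecreasing by the log-convexity of $\Phi'$. In the second, $t_\tau n(t_\tau)$ increases by Lemma \ref{lem:branches}\,(ii). Finally,
\[
\frac{t_\tau}{\psi X'(\psi)}=\int_\tau^1\frac{X'(\sigma\psi)}{X'(\psi)}\,d\sigma
\]
is nonincreasing. Indeed, $X'$ has nonnegative Taylor coefficients, so $\log X'$ is convex in $\log\psi$.

Next we show that $H_\tau$ is decreasing and concave. By Lemma \ref{lem:kernel}\,(i),
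\[
h_\tau:=\psi\,t_\tau^{-1/2}=\Bigl(\int_{\pi/k}^\infty f_c(\psi)^{-2}\,m(c)\,dc\Bigr)^{-1/2},\qquad
f_c(\psi)=\frac{\sqrt{(c^2-\psi^2)(c^2-\tau^2\psi^2)}}{c\sqrt{1-\tau^2}} .
\]
Each $f_c$ is decreasing, and it is concave as a geometric mean of concave functions. The map $f\mapsto(\int f^{-2}m\,dc)^{-1/2}$ is monotone and concave on positive functions, by the reverse Minkowski inequality. Hence $h_\tau$ is decreasing and concave.

By Lemma \ref{lem:branches}\,(i), $H_\tau=h_\tau\,(t_\tau/W_-(t_\tau))^{1/2}$ decreases. Moreover, $H_\tau=\psi\,\Psi(h_\tau/\psi)$, and $(h,\psi)\mapsto\psi\,\Psi(h/\psi)$ is jointly concave and increasing in $h$. So $H_\tau$ is concave.

If $q\le2$, then $\rho_-$ decreases, and so $\rho$ increases. Let $q>2$ and put $\omega=\psi^{1-2/q}$, so that $\psi$ is an increasing convex function of $\omega$. Then $\rho_+$ is convex in $\omega$, while $H_\tau^{2/q}$ is decreasing and concave in $\omega$. Therefore $\omega H_\tau^{2/q}$ is concave, and $\rho$ is convex in $\omega$. This proves Claim 2.

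Suppose now that $\rho(s_1)<0<\rho(s_2)$ with $0<s_1<s_2$. If $s_2<t_c$, Claim 2 gives $\rho\ge\rho(s_2)$ on $[s_2,t_c]$. In either case, Claim 1 shows that $\rho>0$ on the rest of $[s_2,\infty)$.
\end{proof}

\begin{proposition}\label{prop:A}
If $p\le2q$, then $A'>0$ on $\mathbb R$. If $p>2q$, then there is $x_c$ such that $A'>0$ on $(-\infty,x_c)$ and $A'<0$ on $(x_c,\infty)$.
\end{proposition}

\begin{proof}
We have $A'=-F_x/F_a$. At a zero of $F$, \eqref{eq:g} gives
\begin{equation}\label{eq:jensen}
F_x=\int_0^\infty\Bigl[g(\theta(x+y))-g(\theta(x))-g'(\theta(x))\bigl(\theta(x+y)-\theta(x)\bigr)\Bigr]d\mu .
\end{equation}
The function $g''$ is affine, $g''(0)<0$, and $g''(1/k)=2(k-2)$. If $k\le2$, then $g$ is strictly concave on $(0,1/k)$, so $F_x<0$ and $A'>0$.

Let $k>2$. By Lemma \ref{lem:limits}, $A$ is bounded, so $y$ is uniformly bounded when $a=A(x)$. Since $g$ is strictly concave near $0$ and strictly convex near $1/k$, \eqref{eq:jensen} gives $A'>0$ near $-\infty$ and $A'<0$ near $+\infty$.

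If $A'(x_1)=0$, then by Proposition \ref{prop:two} the point $x_1$ is the only zero of $F(\cdot\,,A(x_1))$, and its multiplicity is exactly two. Thus every critical point of $A$ is a strict global extremum. A minimum would lie between two maxima, which is impossible. So $A$ has exactly one critical point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1D}]
The case $\beta\le0$ follows from Lemma \ref{lem:neg}.

\emph{Step 1. The curve of solutions.} By Lemma \ref{lem:neg} and \eqref{eq:Tlim}, the set $\{d:T(d;\alpha,0)>R\}$ is an interval $(0,d_\alpha)$, and $d_\alpha=\infty$ exactly when $\alpha\le\lambda_1(p)$. Since $T_\beta<0$, the equation $T(d;\alpha,\beta)=R$ defines a positive $C^1$-function $\beta=\bb(d)$ on this interval, and $\bb'$ has the sign of $T_d$.

The limits \eqref{eq:ends} follow from \eqref{eq:Tlim}, except for the second limit when $\alpha=\lambda_1(p)$. In that case $T(+\infty)=R$. By Lemma \ref{lem:limits}, for fixed $\beta\ne\beta_*$ and large $d$, the derivative $T_d$ has the sign of $\beta-\beta_*$. So $T-R$, and hence $\bb(d)-\beta$, has the opposite sign. This gives $\bb(d)\to\beta_*$.

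\emph{Step 2. The curve of turning points.} Critical points of the functions $\bb$ are the solutions of $T=R$, $a=A(x)$. By \eqref{eq:T}, for each $x\in\mathbb R$ these two equations determine a unique triple $(d(x),\alpha(x),\beta(x))$, which depends smoothly on $x$. Since $T_d=0$ there, differentiation gives
\[
T_\alpha\alpha'+T_\beta\beta'=0,\qquad k\frac{\beta'}\beta-\frac{\alpha'}\alpha=\frac{A'}A .
\]
Hence $\beta'$ and $-\alpha'$ have the sign of $A'$.

The integral in \eqref{eq:T} converges as $x\to\pm\infty$, locally uniformly in $a$, and its limits correspond to \eqref{eq:Tlim}. Thus $\beta(-\infty)=\lambda_1(q)$ and $\alpha(+\infty)=\lambda_1(p)$. By Lemma \ref{lem:limits}, $\alpha(-\infty)=\alpha_*$ and $\beta(+\infty)=\beta_*$.

If $A'(x)>0$, then $F_x<0$. So $T$ has a strict local maximum with respect to $d$ at $d(x)$, and the same is true of $\mathfrak b_{\alpha(x)}$. If $A'(x)<0$, we get a strict local minimum.

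\emph{Step 3. Conclusion.} Let $p\le2q$. By Proposition \ref{prop:A}, $\alpha(x)$ decreases from $\alpha_*$ to $\lambda_1(p)$. So $\bb$ has exactly one critical point, a maximum, if $\lambda_1(p)<\alpha<\alpha_*$, and none otherwise. In view of \eqref{eq:ends}, this gives (i)--(iii).

Let $p>2q$. Then $\alpha(x)$ decreases from $\alpha_*$ to $\alpha_c:=\alpha(x_c)>0$, and then increases to $\lambda_1(p)$. The arcs $x<x_c$ and $x>x_c$ are the graphs of decreasing $C^1$-functions $\beta^+$ on $(\alpha_c,\alpha_*)$ and $\beta^-$ on $(\alpha_c,\lambda_1(p))$. The critical points of $\bb$ are as follows:
\begin{itemize}
\item none, if $\alpha\ge\alpha_*$ or $\alpha<\alpha_c$;
\item one maximum, with the value $\beta^+(\alpha)$, if $\lambda_1(p)\le\alpha<\alpha_*$;
\item one maximum and one minimum, with the values $\beta^\pm(\alpha)$, if $\alpha_c<\alpha<\lambda_1(p)$;
\item a single point, with the value $\beta(x_c)>\lambda_1(q)$, if $\alpha=\alpha_c$.
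\end{itemize}
In the second case $\beta^+(\alpha)=\beta_{ps}(\alpha)$. In the last two cases $\bb$ runs from $\lambda_1(q)$ to $+\infty$. Hence in the third case the maximum precedes the minimum, and in the fourth case $\bb$ increases. This proves (i), (ii) and (iv).
\end{proof}

\appendix
\section{An integral representation of $\ell$}\label{app}

Let $k>1$, and let $\ell$ be given by \eqref{eq:ell}. Put $x_0=\log\bigl((k-1)^{k-1}/k^k\bigr)$ and
\[
X(\phi)=\log\frac{\sin\phi\,\sin^{k-1}((k-1)\phi)}{\sin^k(k\phi)}-x_0,\qquad0<\phi<\frac\pi k .
\]
This function is familiar from the theory of Fuss--Catalan distributions, where representations equivalent to (ii) below are known, see \cite{HM,LP}. We include the proofs for completeness.

\begin{lemma}\label{lem:kernel}
The following assertions hold.
\begin{enumerate}
\item There is $m\ge0$ such that $X(\phi)=\int_{\pi/k}^\infty\frac{\phi^2}{c^2-\phi^2}\,m(c)\,dc$. In particular, $X$ has nonnegative Taylor coefficients and increases from $0$ to $+\infty$.
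\item Let $\Phi$ be the inverse of $X$, extended by zero to $(-\infty,0]$. Then
\[
\ell(x+x_0)=\frac1\pi\int_{\mathbb R}\frac{\Phi(s)}{1+e^{s-x}}\,ds .
\]
\item $\Phi'$ is log-convex on $(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $0<j\phi<\pi$, the product formula for the sine gives
\[
-\log\frac{\sin j\phi}{j\phi}=\int_{\pi/j}^\infty\frac{2\phi^2}{c(c^2-\phi^2)}\Bigl\lfloor\frac{jc}\pi\Bigr\rfloor dc .
\]
So we can take $m(c)=\frac2c\bigl(k\lfloor kc/\pi\rfloor-(k-1)\lfloor(k-1)c/\pi\rfloor-\lfloor c/\pi\rfloor\bigr)\ge0$.

(ii) The curve
\[
\xi=\frac{\sin\phi}{\sin((k-1)\phi)}\,e^{ik\phi},\qquad |\phi|\le\frac\pi k,
\]
starts and ends at $-1$ and winds once around $0$. On it,
\[
1+\xi=\frac{\sin(k\phi)}{\sin((k-1)\phi)}\,e^{i\phi},\qquad\frac{(1+\xi)^k}\xi=e^{-X(|\phi|)-x_0}.
\]
Cauchy's formula yields $\binom{kn}n=\frac k\pi\int_0^{\pi/k}e^{-n(X+x_0)}d\phi$ for integers $n\ge1$. By Lagrange inversion in \eqref{eq:ell}, $\ell(x)=\sum_{n\ge1}\frac{(-1)^{n-1}}{kn}\binom{kn}ne^{nx}$ for $x$ near $-\infty$. Hence
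\[
\ell(x+x_0)=\frac1\pi\int_0^{\pi/k}\log\bigl(1+e^{x-X(\phi)}\bigr)d\phi ,
\]
first for such $x$, and then for all real $x$ by analyticity. It remains to write the logarithm as $\int_{X(\phi)}^\infty(1+e^{s-x})^{-1}ds$ and to apply Fubini's theorem.

(iii) Let $\phi=\Phi(s)$ and $\omega=1+\bar\xi$. Then
\[
\omega=e^{-(s+x_0+i\pi)/k}(1-\omega)^{1/k},\qquad\arg(1-\omega)=\pi-k\phi,
\]
and $\omega\to0$ as $s\to\infty$. Applying Lagrange inversion to $\log(1-\omega)$ and taking imaginary parts, we get, for large $s$,
\[
\pi-k\Phi(s)=\sum_{n\ge1}\frac{\sin(n\pi/k)}{n!}\prod_{j=1}^{n-1}\Bigl(j-\frac nk\Bigr)\,e^{-n(s+x_0)/k}.
\]
If $n/k$ is not an integer, both the sine and the product have the sign $(-1)^{\lfloor n/k\rfloor}$. So all coefficients are nonnegative. Since $\Phi$ is real-analytic on $(0,\infty)$, Pringsheim's theorem shows that the expansion holds for all $s>0$. Thus $\Phi'$ is a sum of exponentials with nonnegative coefficients, and hence log-convex.
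\end{proof}

\end{document}
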